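\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Fact}[thm]{Fact}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Question}{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\SRP}{\mathsf{SRP}}
\newcommand{\FA}{\mathsf{FA}}
\newcommand{\MA}{\mathsf{MA}_{\omega_1}}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
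\newcommand{\bT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\res}{{\upharpoonright}}

\title{NS saturated and $\Delta_1$-definable under $\PFA$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from a supercompact cardinal, we construct a model of $\PFA$ in which $\NS$ is $\aleph_2$-saturated and $\Delta_1$-definable from a subset of $\omega_1$. This answers a question of Hoffelner, Larson, Schindler and Wu. The model also satisfies the strong reflection principle, and indeed $\MM^{++}$ for all stationary set preserving posets which add no Cohen real. With one Woodin cardinal the same construction gives saturation and $\Delta_1$-definability together with $\psi_{AC}$ and a fragment of $\BPFA$, and over $M_1$ the only parameter needed is $\omega_1$.
\end{abstract}

\section{Introduction}

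The nonstationary ideal $\NS$ is \emph{saturated} if $P(\omega_1)/\NS$ has no antichain of size $\aleph_2$. Foreman, Magidor and Shelah \cite{FMS} derived saturation from Martin's Maximum $\MM$, and Shelah \cite{Sh} forced it from a Woodin cardinal. One can also ask how simple $\NS$ is as a definable subset of $H(\omega_2)$. Being nonstationary is a $\Sigma_1$ property, so $\NS$ is $\Delta_1$-definable exactly if being stationary is $\Sigma_1$ too. This can be forced \cite{MS,HR}, and it holds together with saturation in Woodin's models where $\NS$ is $\omega_1$-dense \cite{W}. Density, however, contradicts $\MA$. This paper is about how much of $\MM$ can coexist with a $\Delta_1$-definition.

We write \emph{ssp} for ``preserving stationary subsets of $\omega_1$''. The axiom $\FA^{++}(\bQ)$ says that, given $\omega_1$ dense subsets of $\bQ$ and $\omega_1$ names for stationary subsets of $\omega_1$, some filter meets the dense sets and interprets the names as stationary sets. Our main result is the following.

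\begin{ThmA}
Let $\delta$ be supercompact. There is a semiproper, $\delta$-cc forcing whose generic extensions satisfy:
\begin{enumerate}
\item $\NS$ is saturated and $\Delta_1$-definable over $H(\omega_2)$ with a subset of $\omega_1$ as parameter.
\item $\FA^{++}(\bQ)$ holds for every ssp poset $\bQ$ which is proper, or preserves $\omega_2$, or adds no Cohen real, or adds no dominating real.
\end{enumerate}
In particular $\PFA^{++}$ and the strong reflection principle $\SRP$ hold there.
\end{ThmA}

The construction also works with a single Woodin cardinal. By the \emph{provable fragment of $\BPFA$} we mean the following scheme: if $\psi$ is $\Sigma_1$ and $\ZFC$ proves that for each $B\in H(\omega_2)$ some proper poset forces $\psi(B,\omega_1)$, then $\psi(B,\omega_1)$ holds for all $B\in H(\omega_2)$. One of its instances is $\MA$.

\begin{ThmB}
Let $\delta$ be Woodin. There is a semiproper, $\delta$-cc forcing after which $\NS$ is saturated and $\Delta_1$-definable from a subset of $\omega_1$, while $\psi_{AC}$ and the provable fragment of $\BPFA$ hold. If the ground model is $M_1$, then $\omega_1$ suffices as the parameter.
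\end{ThmB}

Our point of departure is the work of Hoffelner \cite{Ho1}. He made $\NS$ saturated and $\Delta_1$-definable from one Woodin cardinal, and with parameter $\omega_1$ over $M_1$. He asked whether $\MA$, or Moore's principle $\mathsf{MRP}$, can hold in addition. Hoffelner, Larson, Schindler and Wu \cite{HLSW1} added $\MA$, and Hoffelner \cite{Ho2} added a projective wellorder. In \cite{HLSW2} the four authors obtained $\PFA$ with a $\Delta_1$-definable $\NS$, but in their model the ideal is not saturated and even canonical function bounding fails. They left open whether $\PFA$ together with saturation, or with bounding, allows a $\Delta_1$-definition. Theorem~A answers this question. As $\PFA$ implies $\mathsf{MRP}$ \cite{Mo}, it also settles the rest of Hoffelner's question. Theorem~B strengthens the conclusions on saturated $\NS$ in \cite{Ho1,HLSW1} under the same large cardinal hypotheses.

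There are known limits to Theorem~A. Under $\PFA$ the parameter cannot be $\omega_1$ \cite[Corollary 4.13]{LSS}. No $\Delta_1$-definition exists under Bounded Martin's Maximum with a Woodin cardinal \cite{HLSW1}, nor under $\MM$, by a result of Schindler and Sun reported in \cite{HLSW2}. So some ssp posets must be left out. Theorem~\ref{exact} shows that we leave out only those which force our $\Sigma_1$ formula to hold of a nonstationary set. No model in which this formula defines stationarity can do better.

Several of our tools are borrowed. Coding by order types goes back to Woodin \cite{W}; see also Larson \cite{La1}. It is the device used in \cite{HLSW2}. Models closed under the coding of Caicedo and Veli\v{c}kovi\'c \cite{CV} play a central role in \cite{Ho1}, and lottery sums as bookkeeping are due to Hamkins \cite{Ha}. The argument of \cite{HLSW2} needs the whole iteration to be proper, which is not available once antichains are sealed. What replaces it here is the notion of a closure point, together with an analysis of the closure points that a semiproper iteration can create at a limit stage.

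\section{Preliminaries}

A real is an element of $\omega^\omega$, and $\theta$ is always a sufficiently large regular cardinal. For countable $X,X'\prec H(\theta)$ we write $X\sqsubseteq X'$ if $X\subseteq X'$ and $X\cap\omega_1=X'\cap\omega_1$. A condition is \emph{$X$-semigeneric} if it forces $X[\dot G]\cap\omega_1=X\cap\omega_1$. A poset $\bQ$ is \emph{semiproper} if, whenever $\bQ\in X\prec H(\theta)$ and $X$ is countable, each $p\in\bQ\cap X$ has an $X$-semigeneric extension. Semiproper posets are ssp.

\subsection{Revised countable support}

We use Donder's version of RCS iterations \cite{Fu}. An iteration is a sequence $(\bB_\xi:\xi\le\delta)$ of complete Boolean algebras, each a complete subalgebra of the later ones. Let $\pi_\xi$ be the projection to $\bB_\xi$. A \emph{thread} is a sequence $(p_\xi:\xi<\beta)$ of nonzero $p_\xi\in\bB_\xi$ with $\pi_\xi(p_\zeta)=p_\xi$ for $\xi\le\zeta$. The iteration is RCS if each limit algebra $\bB_\beta$ is the completion of the set of threads which are eventually constant or have a coordinate forcing $\cf(\beta)=\omega$. A thread is the infimum of its coordinates.

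\begin{Fact}[Shelah, Donder; see \cite{Fu}]\label{rcs}
Let $(\bB_\xi:\xi\le\delta)$ be an RCS iteration with $\bB_0$ trivial. Suppose that each $\bB_{\xi+1}/G_\xi$ is forced to be semiproper and that $\bB_{\xi+1}$ forces $|\bB_\xi|\le\aleph_1$.
\begin{enumerate}
\item For $\xi\le\zeta\le\delta$, the quotient $\bB_\zeta/G_\xi$ is semiproper in $V[G_\xi]$.
\item If $\xi<\beta$ and $\cf(\beta)=\omega$ in $V[G_\xi]$, then in that model $\bB_\beta/G_\xi$ is the completion of the set of all threads through $(\bB_\zeta/G_\xi:\xi\le\zeta<\beta)$.
\item If $\beta$ is inaccessible and $|\bB_\xi|<\beta$ for all $\xi<\beta$, then $\bB_\beta$ is $\beta$-cc and equals $\bigcup_{\xi<\beta}\bB_\xi$.
\end{enumerate}
\end{Fact}

\subsection{Order types and chains}

A \emph{filtration} of a set $Z$ of size $\aleph_1$ is a continuous increasing sequence $(Y_\alpha:\alpha<\omega_1)$ of countable sets with union $Z$. Any two filtrations agree on a club. A property holds for club many $Y\in[Z]^\omega$ if and only if it holds along some filtration. Following \cite{W}, for $S\subseteq\omega_1$ let
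\[
\tilde S=\{\gamma\in[\omega_1,\omega_2):\otp(Y)\in S\text{ for club many }Y\in[\gamma]^\omega\}.
\]

\begin{Lemma}\label{closed}
If $C\subseteq\omega_1$ is club and $\eta<\omega_2$ is a limit point of $\tilde C$, then $\eta\in\tilde C$.
\end{Lemma}
\begin{proof}
Let $X\prec H(\theta)$ be countable with $C,\eta\in X$. For $\gamma\in X\cap\tilde C\cap\eta$ we have $\otp(X\cap\gamma)\in C$. These $\gamma$ are cofinal in $X\cap\eta$, so $\otp(X\cap\eta)\in C$.
\end{proof}

Let $\lambda$ be uncountable and $\cS\subseteq[\lambda]^\omega$ stationary. The poset $\bC(\cS)$ consists of the continuous, strictly increasing sequences of members of $\cS$ of countable successor length, ordered by end-extension. If $\cS\in X\prec H(\theta)$ and $X\cap\lambda\in\cS$, then the union of any $X$-generic filter, with $X\cap\lambda$ placed on top, is a condition. This yields the following standard fact.

\begin{Fact}\label{chain}
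$\bC(\cS)$ adds no reals, and it adds a filtration of $\lambda$ by members of $\cS$. It is semiproper if every countable $X\prec H(\theta)$ containing $\cS$ has an extension $X'\sqsupseteq X$ with $X'\cap\lambda\in\cS$.
\end{Fact}

\begin{Fact}[{\cite[Lemma 1.1.21]{La2}, \cite[Lemma 2.1]{HLSW2}}]\label{endext}
Let $\mu$ be measurable, $T\subseteq\omega_1$ stationary, and $X\prec H(\theta)$ countable with $\mu\in X$. Then there is $X'\sqsupseteq X$ with $\otp(X'\cap\mu)\in T$.
\end{Fact}

Both of our models will satisfy the following principle.
\begin{itemize}
\item[$(\Theta)$] For each sequence $(T_\alpha:\alpha<\omega_1)$ of stationary subsets of $\omega_1$ there are stationarily many $\eta<\omega_2$ such that $\otp(Y)\in T_{Y\cap\omega_1}$ for club many $Y\in[\eta]^\omega$.
\end{itemize}
Woodin's $\psi_{AC}$ follows from $(\Theta)$: given stationary, co-stationary sets $S$ and $T$, take $T_\alpha=T$ for $\alpha\in S$ and $T_\alpha=\omega_1\setminus T$ otherwise.

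\subsection{The coding of Caicedo and Veli\v{c}kovi\'c}

Fix a ladder system $\vec C$ on $\omega_1$. A \emph{triple} is a sequence $t=(t_1,t_2,t_3)$ of ordinals of cofinality $\omega_1$ with $\omega_1<t_1<t_2<t_3<\omega_2$. To countable sets $Y\subseteq Y'\subseteq t_3$, \cite{CV} assigns a value $s_t(Y,Y')$, which is a finite binary string or an error symbol. We only need to know that it is computed from $t,Y,Y',\vec C$ in an absolute way.

A filtration $(Y_\alpha)$ of $t_3$ \emph{stabilizes} $t$ if, for each limit $\alpha$ and each $n$, the value $s_t(Y_\nu,Y_\alpha)\res n$ is the same for all large $\nu<\alpha$. A filtration \emph{has limit $r\in2^\omega$ at $\alpha$} if, for each $n$, we have $s_t(Y_\nu,Y_\alpha)\res n=r\res n$ for all large $\nu<\alpha$.

\begin{Fact}[\cite{CV}; see also \cite{Ho1}]\label{cv}
Each triple can be stabilized by a proper forcing. Under $\BPFA$ every triple is stabilized, and for every $r\in2^\omega$ there are a triple $t$ and a filtration of $t_3$ which has limit $r$ at club many $\alpha$.
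\end{Fact}

\section{Towards a proof of the theorems}

From now on $\delta$ is an inaccessible limit of measurable cardinals. After forcing with $\Col(\omega_1,2^{\aleph_0})$, which preserves our hypotheses on $\delta$, we may assume that $V\models\CH$. Fix
\begin{itemize}
\item a ladder system $\vec C$,
\item a function $a:\omega_1\to\omega$ such that every $a^{-1}(k)$ is stationary,
\item an enumeration of the reals of $V$ in type $\omega_1$.
\end{itemize}
Let $P\subseteq\omega_1$ code these objects in a canonical way. This is our parameter. All models $W$ considered below are ssp generic extensions of $V$.

Here is the idea. Reals will be coded by ordinals, using order types. A closure point is an ordinal $\eta$ such that the reals coded below $\eta$ collapse every smaller ordinal in a strong sense. To create a closure point above $\omega_2$ one needs new reals, and codes for them. A proper forcing may add reals, but it cannot code them. The posets needed for saturation may add codes, but they add no reals.

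Alternating the two kinds of forcing does create closure points at limit stages. We shall show that a limit stage creates none beyond the supremum of the earlier values of $\omega_2$. This supremum will lie in $\tilde C$ for every earlier club $C$, so it lies in $\tilde S$ for no earlier nonstationary set $S$. This is the basis of our definition of stationarity.

\subsection{A $\Sigma_1$ predicate for stationarity}

\begin{Definition}
An ordinal $\gamma\in[\omega_1,\omega_2)$ \emph{codes} the real $x$ if
\[
a(\otp(Y))=x(a(Y\cap\omega_1))\quad\text{for club many }Y\in[\gamma]^\omega .
\]
\end{Definition}

\begin{Definition}
A transitive set $N$ with $P\in N$ is \emph{suitable} if it satisfies $\ZFC^-$ (with Collection), ``every set has size at most $\aleph_1$'', $\MA$, and ``every triple is stabilized''. A real $x$ \emph{captures} the ordinal $\beta$ if $\beta$ belongs to some suitable $N\in L[P,x]$.

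An ordinal $\eta\in(\omega_1,\omega_2]$ is a \emph{closure point} if each $\beta<\eta$ is captured by a real which is coded by an ordinal below $\eta$.
\end{Definition}

A suitable $N$ computes $\omega_1$ correctly, as it contains $\vec C$. By $\MA$ in $N$, for each set of reals $R\in N$ there are a real in $N$ dominating all members of $R$, and a real in $N$ lying in all dense open sets coded in $R$. Capturing is absolute, and if $x$ captures $\beta$ then $|\beta|\le\aleph_1$ in $L[P,x]$. If $\omega_2$ is a closure point, then so are club many $\eta<\omega_2$.

\begin{Definition}
For $S\subseteq\omega_1$, let $\varphi(S)$ be the statement:
\begin{quote}
there are a closure point $\eta\in\tilde S$ and a real $x$ coded below $\eta$ such that $S\in L[P,x]$.
\end{quote}
Such an $\eta$ is a \emph{witness} for $\varphi(S)$. A model is \emph{sound} if in it every $S$ satisfying $\varphi(S)$ is stationary.
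\end{Definition}

Coding and membership in $\tilde S$ are expressed by the existence of a filtration, and capturing is $\Sigma_1$. The quantifier $\forall\beta<\eta$ is bounded. So $\varphi$ is $\Sigma_1$ in the parameter $P$, and by L\'evy absoluteness it has the same meaning over $H(\omega_2)$.

\begin{Lemma}\label{ground}
$V$ is sound.
\end{Lemma}
\begin{proof}
A suitable $N\in V$ would contain the set of all reals of $V$, and hence a real dominating all of them. So $V$ has no suitable models and no closure points.
\end{proof}

\begin{Lemma}\label{complete}
Assume $\MA$, $(\Theta)$, and that every triple is stabilized. Then $\varphi(S)$ holds for every stationary $S$.
\end{Lemma}
\begin{proof}
The model $L[P]$ contains an almost disjoint family of size $\aleph_1$. By $\MA$ and almost disjoint coding, each element of $H(\omega_2)$ lies in $L[P,x]$ for some real $x$. Each real $x$ is coded, by $(\Theta)$ applied to $T_\alpha=a^{-1}(x(a(\alpha)))$. Each $\beta<\omega_2$ belongs to a transitive $N\prec H(\omega_2)$ of size $\aleph_1$ with $P\in N$, and such an $N$ is suitable. Hence $\omega_2$ is a closure point.

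Given a stationary $S$, choose $x$ with $S\in L[P,x]$ and an ordinal $\gamma$ coding $x$. By $(\Theta)$ the set $\tilde S$ is stationary in $\omega_2$, so it contains a closure point above $\gamma$.
\end{proof}

\subsection{Preserving soundness}

In this subsection $W'$ is an ssp extension of $W$ and $\kappa=\omega_2^W$.

\begin{Lemma}\label{absolute}
\begin{enumerate}
\item Suppose that $\gamma$ codes $x$ in $W'$. If $\gamma<\kappa$, or if $W'$ is a proper forcing extension of $W$, then $x\in W$.
\item An ordinal $\eta\le\kappa$ is a closure point in $W$ if and only if it is one in $W'$.
\item If $\eta\le\kappa$ witnesses $\varphi(S)$ in $W'$, then $S\in W$. If $\eta<\kappa$, then $\eta$ witnesses $\varphi(S)$ in $W$ as well.
\end{enumerate}
\end{Lemma}
\begin{proof}
In both cases of (1), stationary subsets of $[\gamma]^\omega$ from $W$ remain stationary in $W'$. For $\gamma<\kappa$ this is because a filtration in $W$ identifies them with subsets of $\omega_1$. In $W$ let
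\[
\cS_{n,k}=\{Y\in[\gamma]^\omega:a(Y\cap\omega_1)=n\text{ and }a(\otp(Y))=k\}.
\]
For each $n$, some $\cS_{n,k}$ is stationary. Any such set is stationary in $W'$, which implies $k=x(n)$. So $x$ is definable in $W$.

For $\gamma<\kappa$ and $x,S\in W$, a filtration of $\gamma$ in $W$ also shows that ``$\gamma$ codes $x$'' and ``$\gamma\in\tilde S$'' are absolute between $W$ and $W'$. Thus the same reals are coded below any $\eta\le\kappa$ in the two models. This gives (2) and (3).
\end{proof}

We call the extension \emph{tame} if $W'$ has no closure point above $\kappa$. An ssp poset is tame if all its generic extensions are tame.

\begin{Lemma}\label{tame}
The extension is tame in each of the following cases.
\begin{enumerate}
\item It is a proper forcing extension.
\item It has no new reals, or $\omega_2^{W'}=\kappa$.
\item $W\models\BPFA$, and $W'$ has no Cohen real over $W$ or no dominating real over $W$.
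\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $W'$ has a closure point above $\kappa$. Then $\kappa$ is captured by a real $x$ which is coded in $W'$. As $|\kappa|=\aleph_1$ in $L[P,x]$, we have $x\notin W$ and $\kappa<\omega_2^{W'}$. This rules out (2), and it rules out (1) by Lemma~\ref{absolute}(1).

Assume now that $W\models\BPFA$, and let $N\in W'$ be suitable with $\kappa\in N$. Each triple of $W$ is a triple in the sense of $N$. In $N$, collect a stabilizing filtration for each triple below $\kappa$. Let $R\in N$ be the set of all limits of these filtrations.

Let $r\in2^\omega\cap W$. By Fact~\ref{cv} there are a triple $t$ and a filtration $(Y_\alpha)$ in $W$ which has limit $r$ on a club $C$. Let $(Y'_\alpha)$ be the stabilizing filtration for $t$ collected in $N$. Choose $\alpha\in C$ such that $Y_\nu=Y'_\nu$ for cofinally many $\nu<\alpha$. Then $Y_\alpha=Y'_\alpha$, and since $(Y'_\alpha)$ stabilizes $t$, it has limit $r$ at $\alpha$. Thus $2^\omega\cap W\subseteq R$. So $N$ contains both a Cohen real and a dominating real over $W$, which rules out (3).
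\end{proof}

\begin{Lemma}\label{preserve}
Suppose that $W$ is sound and the extension is tame. Then $W'$ is sound in each of the following cases.
\begin{enumerate}
\item $W'$ is a proper forcing extension of $W$.
\item $\kappa$ is not a closure point in $W$.
\item In $W$, the set $\tilde C$ is unbounded in $\omega_2$ for every club $C\subseteq\omega_1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\eta$ witness $\varphi(S)$ in $W'$. By tameness $\eta\le\kappa$. So $S\in W$, and it suffices to show that $S$ is stationary in $W$. If $\eta<\kappa$, this follows from Lemma~\ref{absolute}(3). Suppose that $\eta=\kappa$. Then $\kappa$ is a closure point in $W$, so (1) or (3) holds.

Assume (1). Since $\kappa\in\tilde S$ in $W'$, properness implies that $\{Y\in[\kappa]^\omega:\otp(Y)\notin S\}$ is nonstationary in $W$. So there is $F:[\kappa]^{<\omega}\to\kappa$ in $W$ such that every countable $Y$ closed under $F$ has its order type in $S$. In $W$, each uncountable $\eta'<\kappa$ closed under $F$ belongs to $\tilde S$. Also $S\in L[P,x]$ for a real $x$ coded by some $\gamma<\kappa$. Any closure point $\eta'\in(\gamma,\kappa)$ closed under $F$ therefore witnesses $\varphi(S)$ in $W$. Hence $S$ is stationary.

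Assume (3), and suppose that $C\in W$ is a club disjoint from $S$. Then $\kappa$ is a limit point of $\tilde C$ in $W'$. Lemma~\ref{closed} gives $\kappa\in\tilde C$, contradicting $\kappa\in\tilde S$.
\end{proof}

\subsection{The iteration}

Let $f:\delta\to\delta$ be any function. We define an RCS iteration $(\bB_\xi:\xi\le\delta)$ with $\bB_0$ trivial and $\bB_\xi\in V_\delta$ for $\xi<\delta$. We write $W_\xi=V[G_\xi]$.

Given $\bB_\xi$, let $\rho_\xi$ be the least inaccessible above $\xi$, $f(\xi)$ and the rank of $\bB_\xi$. Let $\mu_\xi$ be the least measurable above $\rho_\xi$. Over $W_\xi$ we force in three steps.
\begin{enumerate}
\item Force with the lottery sum of the trivial poset and all semiproper posets of rank below $\rho_\xi$ which force soundness. That is, the generic filter selects one of these posets and forces with it.
\item Force with $\Col(\omega_1,\rho_\xi)$. Now $W_\xi$ has only $\aleph_1$ many clubs of $\omega_1$. Let $D_\xi$ be a club which is contained in each of them up to a bounded set.
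\item Force with $\bR_\xi=\bC(\{Y\in[\mu_\xi]^\omega:\otp(Y)\in D_\xi\})$.
\end{enumerate}
The cardinal $\mu_\xi$ is still measurable after the second step. So $\bR_\xi$ is semiproper by Facts~\ref{chain} and~\ref{endext}. The first two steps are semiproper too, and Fact~\ref{rcs} applies. Note that $\omega_2^{W_\xi}<\mu_\xi<\omega_2^{W_{\xi+1}}$. By the choice of $D_\zeta$,
\begin{equation}\label{bounding}
\text{if }\xi\le\zeta<\delta\text{ and }C\in W_\xi\text{ is club, then }\mu_\zeta\in\tilde C\text{ in }W_{\zeta+1}.
\end{equation}

The third step leaves us free to prescribe one value of $a$.

\begin{Lemma}\label{free}
Let $\xi\le\zeta<\delta$ and work in $W_\xi$. Let $X\prec H(\theta)$ be countable and contain $\xi,\zeta,G_\xi$ and the iteration. For each condition $p\in X$ of $\bB_{\zeta+1}/G_\xi$ and each $k<\omega$, there is an $X$-semigeneric $q\le p$ forcing $a(\otp(X[\dot G]\cap\mu_\zeta))=k$.
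\end{Lemma}
\begin{proof}
The quotient is a semiproper forcing followed by $\bR_\zeta$. We take a semigeneric condition for the first factor and work in the corresponding extension. So it suffices to treat $\bR_\zeta$.

By Fact~\ref{endext} choose $X'\sqsupseteq X$ with $\otp(X'\cap\mu_\zeta)\in D_\zeta\cap a^{-1}(k)$. Let $q\le p$ be a lower bound of an $X'$-generic filter. If $q\in G$, then $X'[G]$ has the same ordinals as $X'$, so $X[G]\cap\omega_1=X'[G]\cap\omega_1=X\cap\omega_1$. The models $X[G]\subseteq X'[G]$ share a bijection from $\omega_1$ onto $\mu_\zeta$. Hence $X[G]\cap\mu_\zeta=X'\cap\mu_\zeta$.
\end{proof}

\subsection{Limit stages}

For a limit ordinal $\beta\le\delta$ put
\[
\kappa_\beta=\sup_{\xi<\beta}\mu_\xi=\sup_{\xi<\beta}\omega_2^{W_\xi}.
\]
The limit forcing may collapse $\kappa_\beta$, and we have no control over what the ordinals between $\kappa_\beta$ and $\omega_2^{W_\beta}$ code. We show instead that none of them is a closure point.

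\begin{Lemma}\label{fusion}
Suppose that $\xi\le\zeta_0<\zeta_1<\cdots$ is a sequence in $W_\xi$ with supremum $\beta$. Then in $W_\beta$, for every bijection $b:\omega_1\to\kappa_\beta$ and every real $h$, there is $\alpha<\omega_1$ such that
\[
a(\otp(b[\alpha]\cap\mu_{\zeta_n}))>h(n)\quad\text{for all }n<\omega .
\]
\end{Lemma}
\begin{proof}
Work in $W_\xi$. Let $\bA_0$ be trivial, $\bA_{n+1}=\bB_{\zeta_n+1}/G_\xi$ and $\bA=\bB_\beta/G_\xi$. Write $H_n$ and $H$ for the generic filters and $\pi_n$ for the projection to $\bA_n$. By Fact~\ref{rcs}(2), the threads through $(\bA_n:n<\omega)$ form a dense subset of $\bA$.

Let $p$ be a thread forcing that $\dot b$ and $\dot h$ are as in the statement. Choose a countable $X\prec H(\theta)$ containing all these objects, and put $\alpha=X\cap\omega_1$. Let $(\sigma_n:n<\omega)$ list the $\bA$-names for countable ordinals in $X$.

We construct a thread $(q_n:n<\omega)$, and $\bA_n$-names for threads $p_n$, starting from $p_{-1}=p$. The condition $q_n$ will force:
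\begin{enumerate}
\item[(i)] $X[H_n]\cap\omega_1=\alpha$;
\item[(ii)] $p_n\in X[H_n]$, $p_n\le p_{n-1}$ and $\pi_n(p_n)\in H_n$;
\item[(iii)] $p_n$ decides $\sigma_n$, and decides $\dot h(n)$ to be some $k_n$.
\end{enumerate}
In addition $q_{n+1}$ will force:
\begin{enumerate}
\item[(iv)] $\pi_{n+1}(p_n)\in H_{n+1}$ and $a(\otp(X[H_{n+1}]\cap\mu_{\zeta_n}))=k_n+1$.
\end{enumerate}

Let $q_0=1$. Suppose that $q_n$ is given, and work in $W_\xi[H_n]$ with $q_n\in H_n$. We have $\pi_n(p_{n-1})\in H_n$. The projections of the threads below $p_{n-1}$ which decide $\sigma_n$ and $\dot h(n)$ are dense below $\pi_n(p_{n-1})$. So one of these threads projects into $H_n$, and by elementarity there is such a thread $p_n$ in $X[H_n]$. The value it gives to $\sigma_n$ lies in $X[H_n]$, and so is less than $\alpha$.

Now apply Lemma~\ref{free} to $X[H_n]$, the condition $\pi_{n+1}(p_n)$ of $\bA_{n+1}/H_n$, and $k=k_n+1$. A name for the resulting condition gives $q_{n+1}\in\bA_{n+1}$ with $\pi_n(q_{n+1})=q_n$ which forces (i) and (iv). This completes the construction.

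Let $H$ be generic and contain the thread $(q_n)$. For $m\ge n$ we have $p_m\le p_n$, and so $\pi_m(p_n)\in H_m$. Each $p_n$ is a thread in $W_\xi$ and is the infimum of its coordinates. Hence $p_n\in H$, and in particular $p\in H$. It follows that $h(n)=k_n$ for all $n$ and that $X[H]\cap\omega_1=\alpha$. Since $b\in X[H]$, we get $b[\alpha]=X[H]\cap\kappa_\beta$.

Finally, $X[H_{n+1}]\subseteq X[H]$ contains a bijection from $\omega_1$ onto $\mu_{\zeta_n}$, and both models meet $\omega_1$ in $\alpha$. Thus
\[
b[\alpha]\cap\mu_{\zeta_n}=X[H]\cap\mu_{\zeta_n}=X[H_{n+1}]\cap\mu_{\zeta_n}.
\]
By (iv), $\alpha$ is as required. As $p$ was arbitrary, the lemma follows.
\end{proof}

\begin{Lemma}\label{nocapture}
For every limit $\beta\le\delta$, no real of $W_\beta$ captures $\kappa_\beta$.
\end{Lemma}
\begin{proof}
Suppose first that $\cf(\beta)=\omega$ in some $W_\xi$ with $\xi<\beta$. Fix $(\zeta_n)$ as in Lemma~\ref{fusion}. Assume that $N\in W_\beta$ is suitable with $\kappa_\beta\in N$, and let $b\in N$ be a bijection from $\omega_1$ onto $\kappa_\beta$. Choose $\nu<\omega_1$ such that $Y=b[\nu]$ contains all $\mu_{\zeta_n}$. The set $Y$ is countable in $N$, and $N$ contains the family of functions
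\[
u_\alpha:Y\to\omega,\qquad u_\alpha(\gamma)=a(\otp(b[\alpha]\cap\gamma))\qquad(\alpha<\omega_1).
\]
By $\MA$ in $N$, there is $u:Y\to\omega$ which dominates each $u_\alpha$ at all but finitely many points. The real $h(n)=u(\mu_{\zeta_n})$ belongs to $W_\beta$ and contradicts Lemma~\ref{fusion}.

Suppose now that $\cf(\beta)>\omega$ in all $W_\xi$ with $\xi<\beta$. We claim that $\cf(\beta)>\omega$ in $W_\beta$. This is clear if $\cf(\beta)=\omega_1$ in some $W_\xi$. Otherwise $\cf^V(\beta)\ge\omega_2^{W_\xi}$ for all $\xi<\beta$. Then $\beta=\kappa_\beta$ is regular, hence inaccessible, and the claim follows from Fact~\ref{rcs}(3).

Let $x\in W_\beta$ be a real. Each value $x(n)$ is decided by a thread in $G_\beta$. No coordinate of this thread forces $\cf(\beta)=\omega$, so it is eventually constant. Thus $x(n)$ is decided by a member of some $G_\xi$ with $\xi<\beta$. By the claim one $\xi$ works for all $n$, and so $x\in W_\xi$. Since $\kappa_\beta\ge\omega_2^{W_\xi}$, the real $x$ does not capture $\kappa_\beta$.
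\end{proof}

\begin{thm}\label{sound}
$W_\beta$ is sound for every $\beta\le\delta$.
\end{thm}
\begin{proof}
We use induction, starting with Lemma~\ref{ground}. Suppose that $W_\xi$ is sound. The first step of stage $\xi$ then gives a sound model. The second step is proper, so it is tame and gives a sound model $W'$, by Lemmas~\ref{tame} and~\ref{preserve}. It collapses $\omega_2$, so by tameness $\omega_2^{W'}$ is not a closure point of $W'$. The third step is ssp and adds no reals. Hence $W_{\xi+1}$ is sound by Lemmas~\ref{tame}(2) and~\ref{preserve}(2).

Let $\beta$ be a limit, and let $\eta$ witness $\varphi(S)$ in $W_\beta$. By Lemma~\ref{nocapture} we have $\eta\le\kappa_\beta$. Recall that $W_\beta$ is an ssp extension of each $W_\xi$. If $\eta<\kappa_\beta$, then $\eta<\omega_2^{W_\xi}$ for some $\xi<\beta$. In this case $S$ is stationary by Lemma~\ref{absolute}(3) and the induction hypothesis.

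If $\eta=\kappa_\beta$, then $S\in L[P,x]$ for a real $x$ coded below some $\omega_2^{W_\xi}$ with $\xi<\beta$. By Lemma~\ref{absolute}(1), $S\in W_\xi$. If $S$ were nonstationary, it would be disjoint from a club $C\in W_\xi$. By \eqref{bounding} and Lemma~\ref{closed} we would have $\kappa_\beta\in\tilde C$, contradicting $\eta\in\tilde S$.
\end{proof}

\begin{Corollary}\label{inacc}
Let $\kappa\le\delta$ be inaccessible with $\bB_\xi\in V_\kappa$ for all $\xi<\kappa$. Then in $W_\kappa$ we have $\omega_2=\kappa$, and every tame ssp poset forces soundness.
\end{Corollary}
\begin{proof}
By Fact~\ref{rcs}(3), $\kappa=\kappa_\kappa$ remains regular and each club of $\omega_1$ in $W_\kappa$ lies in an earlier model. So $\omega_2=\kappa$, and by \eqref{bounding} case (3) of Lemma~\ref{preserve} applies.
\end{proof}

\section{Forcing from a supercompact cardinal}

Let $\delta$ be supercompact. Using a Laver function \cite{Lav}, choose $f$ such that for each $\lambda$ there is an elementary $j:V\to M$ with critical point $\delta$, ${}^\lambda M\subseteq M$ and $j(f)(\delta)>\lambda$. Let $G=G_\delta$ and $W=V[G]$.

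\begin{thm}\label{exact}
In $W$ the following are equivalent for every poset $\bQ$.
\begin{enumerate}
\item $\FA^{++}(\bQ\res q)$ holds for all $q\in\bQ$.
\item $\bQ$ is ssp and forces soundness.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Then every $\Sigma_1$ statement with parameters in $H(\omega_2)$ which is forced by some $q\in\bQ$ is true in $W$ \cite{Ba}. The nonstationarity of a given set is such a statement. So is the existence of a nonstationary $S$ with $\varphi(S)$. As $W$ is sound, (2) follows.

For the converse, note that (2) is inherited by each $\bQ\res q$. Suppose first that $\bQ$ is semiproper and forces soundness. Fix dense sets $E_i$ and names $\dot S_i$ for stationary sets, for $i<\omega_1$. Take $j:V\to M$ as above, with $\lambda$ so large that $M[G]$ contains these objects and agrees with $W$ about the properties of $\bQ$.

The iteration $j((\bB_\xi:\xi\le\delta))$ begins with $\bB_\delta$, and $\bQ$ is a summand of its lottery at stage $\delta$. Force over $W$ to extend $G$ to a filter $G^*\subseteq j(\bB_\delta)$ which selects $\bQ$ at that stage. Let $g\subseteq\bQ$ be the resulting $W$-generic filter. Then $j$ lifts to $j:W\to M[G^*]$, and $j[g]\in M[G^*]$ by the closure of $M$.

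The filter generated by $j[g]$ meets each $j(E_i)$ and interprets $j(\dot S_i)$ as $\dot S_i^g$. This set is stationary in $M[G][g]$. It remains stationary in $M[G^*]$, because the rest of the iteration is semiproper. By elementarity, $\FA^{++}(\bQ)$ holds in $W$.

Proper posets force soundness by Lemmas~\ref{tame} and~\ref{preserve}, so we have shown that $W\models\PFA^{++}$. Already the restriction of this axiom to $\sigma$-closed posets implies that every ssp poset is semiproper (\cite{FMS}; see \cite[Chapter 37]{Je}). So the argument above covers all $\bQ$ as in (2).
\end{proof}

Recall that $\cS\subseteq[Z]^\omega$ is \emph{projective stationary} if $\{Y\in\cS:Y\cap\omega_1\in S\}$ is stationary for every stationary $S\subseteq\omega_1$. In the form given by Feng and Jech \cite{FJ}, $\SRP$ says that each projective stationary subset of $[H(\lambda)]^\omega$, for regular $\lambda\ge\omega_2$, contains a continuous $\in$-chain of length $\omega_1$. It follows from the forcing axiom for ssp posets adding no reals, and it implies that $\NS$ is saturated. The next lemma is a variant of Woodin's argument for $\psi_{AC}$ \cite{W}.

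\begin{Lemma}\label{srp}
$\SRP$ implies $(\Theta)$.
\end{Lemma}
\begin{proof}
Given $\vec T=(T_\alpha:\alpha<\omega_1)$, we first show that
\[
\cS=\{Y\in[\omega_2]^\omega:\otp(Y)\in T_{Y\cap\omega_1}\}
\]
is projective stationary. Fix a stationary $S$ and $F:[\omega_2]^{<\omega}\to\omega_2$. In this proof $\omega_1$ and $\omega_2$ denote the ordinals of the ground model.

Let $j_1:V\to N_1$ be a generic ultrapower by $\NS$ below $S$. By saturation $N_1$ is wellfounded and $j_1(\omega_1)=\omega_2$. Let $j_2:N_1\to N_2$ be a generic ultrapower by the nonstationary ideal of $N_1$ below $j_1(\vec T)_{\omega_1}$, and put $j=j_2\circ j_1$. Then $N_2$ is wellfounded, $\omega_1\in j(S)$ and $\omega_2\in j(\vec T)_{\omega_1}$.

The map $j\res\omega_2$ is increasing, is the identity on $\omega_1$, sends $\omega_1$ to $j(\omega_1)$, and has range closed under $j(F)$. As $\omega_2$ is countable in $N_2$, the existence of such a map from $\omega_2$ into $j(\omega_2)$ is equivalent to the illfoundedness of a tree in $N_2$. So $N_2$ contains such a map. Its range $Y$ has order type $\omega_2$ and satisfies $Y\cap j(\omega_1)=\omega_1$. By elementarity some $Y\in\cS$ is closed under $F$ and has $Y\cap\omega_1\in S$.

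Now let $E\subseteq\omega_2$ be club. Apply $\SRP$ to the countable $X\prec H(\omega_3)$ with $E\in X$ and $X\cap\omega_2\in\cS$. The union of the resulting chain meets $\omega_2$ in an ordinal $\eta\in E$, and the chain induces a filtration of $\eta$ by members of $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have seen that $W\models\PFA^{++}$. By Lemma~\ref{tame}, every poset listed in item (2) of the theorem is therefore tame over $W$. By Corollary~\ref{inacc} it forces soundness, so Theorem~\ref{exact} gives item (2).

In particular $\SRP$ holds, so $\NS$ is saturated and $(\Theta)$ holds. By Fact~\ref{cv} every triple is stabilized. Lemma~\ref{complete} and Theorem~\ref{sound} now show that $S\subseteq\omega_1$ is stationary in $W$ if and only if $\varphi(S)$ holds.
\end{proof}

\section{Forcing from one Woodin cardinal, and over $M_1$}

Now let $\delta$ be Woodin and let $f$ be constantly $0$. Each condition of $\bB_\delta$ lies in some $\bB_\xi$ with $\xi<\delta$. So it can be extended to select any given summand at any later stage. We use this in place of bookkeeping.

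The next lemma adapts Shelah's proof of saturation; see \cite{Sh} and the exposition in \cite{Sch}.

\begin{Lemma}\label{woodin}
Let $\dot S_i\in V_\delta$, for $i<\delta$, be nice $\bB_\delta$-names for subsets of $\omega_1$. Suppose that $p$ forces every stationary set to have stationary intersection with some $\dot S_i$. Then there are stationarily many $\kappa<\delta$ as in Corollary~\ref{inacc} such that $p\in\bB_\kappa$, the $\dot S_i$ with $i<\kappa$ are $\bB_\kappa$-names, and $p$ forces the following in $W_\kappa$. For every countable $X\prec H(\theta)$ containing $(S_i:i<\kappa)$,
\begin{enumerate}
\item[(a)] there are $X'\sqsupseteq X$ and $i\in X'\cap\kappa$ with $X\cap\omega_1\in S_i$;
\item[(b)] there is $X'\sqsupseteq X$ with $X'\cap\kappa\ne X\cap\kappa$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $A\subseteq V_\delta$ code the iteration and the names. As $\delta$ is Woodin, stationarily many $\kappa<\delta$ are $A$-strong up to $\delta$. Take such a $\kappa$ with $p\in\bB_\kappa$ and $\bB_\xi,\dot S_\xi\in V_\kappa$ for all $\xi<\kappa$. Work in $W_\kappa$ with $p\in G_\kappa$.

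Call $i<\kappa$ \emph{harmless} for a countable $X\prec H(\kappa^+)$ if $g(i)\in X$ for all $g:\kappa\to\omega_1$ in $X$. If $X\prec H(\theta)$ and $i$ is harmless for $X\cap H(\kappa^+)$, then
\[
X'=\{g(i):g\in X\text{ is a function on }\kappa\}
\]
contains $i$ and satisfies $X\sqsubseteq X'$. Let $\cB_a$ be the set of countable $X\prec H(\kappa^+)$ having no harmless $i$ with $X\cap\omega_1\in S_i$. Let $\cB_b$ be the set of those having no harmless $i\notin X$. It suffices to show that both sets are nonstationary. Suppose that $\cB\in\{\cB_a,\cB_b\}$ is stationary.

Extend $G_\kappa$ to a generic $G_\delta$ which selects the trivial summand at stage $\kappa$. The collapse at that stage is proper and adds a filtration $(X_\alpha)$ of $H(\kappa^+)^{W_\kappa}$. So $T=\{\alpha:X_\alpha\in\cB\}$ is stationary, and it remains so in $W_\delta$. If $\cB=\cB_a$, choose $i<\delta$ such that $T'=T\cap S_i$ is stationary. If $\cB=\cB_b$, put $i=\kappa$ and $T'=T$.

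Choose $\zeta<\delta$ above $\kappa$ and $i$ such that $\dot S_i$ is a $\bB_\zeta$-name. In $V$ take $j:V\to M$ with critical point $\kappa$ and $j(\kappa)>\zeta$, sufficiently $A$-strong that the image of the iteration begins with $\bB_\zeta$ and the image of the sequence of names has $\dot S_i$ in place $i$. The quotient $\bT=j(\bB_\kappa)/G_\zeta$ is semiproper in $M[G_\zeta]$. Let $\mathfrak M\in M[G_\zeta]$ be a sufficiently large $H(\chi)^{M[G_\zeta]}$, equipped with a wellorder.

In $W_\zeta$ choose a countable elementary submodel $Y$ of a still larger $H(\chi')$ such that $\alpha=Y\cap\omega_1\in T'$ and $Y$ contains
\[
\mathfrak M,\quad j\res H(\kappa^+)^V,\quad G_\kappa,\quad G_\zeta,\quad \bT,\quad i,\quad (X_\nu:\nu<\omega_1).
\]
Then $X:=Y\cap H(\kappa^+)^{W_\kappa}=X_\alpha\in\cB$. Put $X^0=X\cap H(\kappa^+)^V$. By elementarity of $Y$, each member of $X$ has a $\bB_\kappa$-name in $X^0$.

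We check that $j[X^0]$ is a countable set of $M[G_\kappa]$. Since $X^0$ is countable in $W_\kappa$, the $\kappa$-cc gives an injection $e\in V$ with domain $\kappa$ whose range includes $X^0$. Now $j\circ e=j(e)\res\kappa\in M$, and $e^{-1}[X^0]$ is a countable subset of $\kappa$ in $M[G_\kappa]$.

Let $Z$ be the Skolem hull in $\mathfrak M$ of $j[X^0]\cup\{i,\bT,G_\zeta\}$. Then $Z$ is countable in $M[G_\zeta]$. Also $Z\subseteq Y$, so $Z\cap\omega_1\subseteq\alpha$. Let $H\subseteq\bT$ be $W_\zeta$-generic and contain a $Z$-semigeneric condition. Lift $j$ to $j:W_\kappa\to M[G_\zeta][H]$, and note that $j(X)=j[X]$.

If $g:\kappa\to\omega_1$ is in $X$, then $j(g)$ has a name in $j[X^0]$. Therefore
\[
j(g)(i)\in Z[H]\cap\omega_1\subseteq\alpha\subseteq j(X).
\]
So $i<j(\kappa)$ is harmless for $j(X)$. If $\cB=\cB_a$, then $j(X)\cap\omega_1=\alpha\in S_i$. If $\cB=\cB_b$, then $i=\kappa\notin j(X)$. In either case $j(X)\notin j(\cB)$, contradicting $X\in\cB$.
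\end{proof}

\begin{proof}[Proof of Theorem B]
For $\kappa$ as in Corollary~\ref{inacc}, every semiproper poset of $W_\kappa$ of the form $\bC(\cS)$ with $\cS\subseteq[\kappa]^\omega$ is a summand at stage $\kappa$. Indeed, it adds no reals, so it is tame and forces soundness.

\emph{Saturation.} In $W_\delta$ we have $2^{\aleph_1}=\aleph_2=\delta$. Suppose that $p$ forces $(\dot S_i:i<\delta)$ to enumerate a maximal antichain without repetitions. Take $\kappa$ from Lemma~\ref{woodin}, and in $W_\kappa$ let
\[
\cS=\{Y\in[\kappa]^\omega:Y\cap\omega_1\in S_i\text{ for some }i\in Y\}.
\]
By (a) and Fact~\ref{chain}, $\bC(\cS)$ is semiproper. Extend $p$ to select it. Then $\kappa$ has a filtration by members of $\cS$ in $W_\delta$. By pressing down, $S_\kappa$ has stationary intersection with some $S_i$ with $i<\kappa$. This is a contradiction.

\emph{The principle $(\Theta)$.} Let $p$ force that $(T_\alpha:\alpha<\omega_1)$ is a sequence of stationary sets. By the $\delta$-cc it suffices to find an ordinal as in $(\Theta)$ in a given club $E\subseteq\delta$ from $V$. Apply Lemma~\ref{woodin} with all $S_i=\omega_1$, and choose $\kappa\in E$ so large that the sequence is forced to lie in $W_\kappa$.

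Work in $W_\kappa$, and let $X\prec H(\theta)$ be countable. Iterating (b) gives a continuous $\sqsubseteq$-chain $(X_\nu:\nu<\omega_1)$ above $X$ along which $X_\nu\cap\kappa$ strictly increases. As $\kappa=\omega_2$ and $X_\nu\cap\omega_1$ is constant, these sets end-extend each other. Their order types thus form a club, and one of them lies in $T_{X\cap\omega_1}$. Hence
\[
\bC(\{Y\in[\kappa]^\omega:\otp(Y)\in T_{Y\cap\omega_1}\})
\]
is semiproper. Selecting it at stage $\kappa$ makes $\kappa$ as required. So $(\Theta)$ and $\psi_{AC}$ hold in $W_\delta$.

\emph{The provable fragment of $\BPFA$.} Let $\psi$ be as in the scheme and $B\in H(\omega_2)^{W_\delta}$. For all large $\xi<\delta$ we have $B\in H(\omega_2)^{W_\xi}$. The $\ZFC$ model $V_{\rho_\xi}[G_\xi]$ then contains a proper poset forcing $\psi(B,\omega_1)$, and this poset is a summand at stage $\xi$. By density such a poset is selected at some stage, so $\psi(B,\omega_1)$ holds in $W_\delta$.

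In particular $\MA$ holds, and by Fact~\ref{cv} every triple is stabilized. By Lemma~\ref{complete} and Theorem~\ref{sound}, $\varphi$ defines stationarity in $W_\delta$.

\emph{The case $V=M_1$.} Here $\CH$ holds already. It is shown in the last section of \cite{Ho1} that $\{M_1|\omega_1\}$ is $\Sigma_1$-definable from $\omega_1$ in every $\omega_1$-preserving generic extension of $M_1$. Moreover a wellorder of the reals of $M_1$ in type $\omega_1$, a ladder system and a $\diamondsuit$-sequence $(A_\alpha:\alpha<\omega_1)$ of $M_1$ are definable over $M_1|\omega_1$.

Put $a(\alpha)=k$ if $A_\alpha=\{k\}$ with $k<\omega$, and $a(\alpha)=0$ otherwise. All fibres of $a$ are stationary. With these choices $P$ is definable over $M_1|\omega_1$, so $\{P\}$ is $\Sigma_1$-definable from $\omega_1$ in $W_\delta$. Hence $\exists P'\,(P'=P\wedge\varphi(S))$ can be written as a $\Sigma_1$ formula whose only parameter is $\omega_1$.
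\end{proof}

Two natural classes of ssp posets are not covered by Theorem~A, and we do not know whether a different $\Sigma_1$ formula can accommodate them.

\begin{Question}
Is a $\Delta_1$-definition of $\NS$ consistent with $\PFA$ together with $\MM$ for posets of size at most $2^{\aleph_0}$?
\end{Question}

\begin{Question}
Is it consistent with the forcing axiom for all ssp posets which preserve uncountable cofinalities?
\end{Question}

\end{document}
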